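# A semiclassical field theory that keeps the quantum thermal state to all orders in the interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The regularized stochastic Gross-Pitaevskii equation (rSGPE) of Deuar and Pietraszewicz gives an ideal gas its Bose-Einstein tails. With interactions, its occupations turn out to be wrong at first order, by a term that carries the Rayleigh-Jeans divergence in 2d and 3d. A replacement is derived in the Husimi representation. It evolves one unweighted complex field, retains the quantum noise of the Hamiltonian, and has a reservoir force that can be written down to any order $k$. The exact Gibbs state of the gas on the same grid is proved to be stationary up to an error of order $k+1$ in the interaction. The constant in the error per site is independent of volume, trap, dimension and cutoff. The bound holds through the critical region and for condensates with $\mu\ll k_BT$. Convergence of the reservoir dynamics is proved for gapped gases of any size. In other cases the error of the final state is bounded in terms of the relaxation time.

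## I. INTRODUCTION

Classical fields are the usual way to follow vortices, critical fluctuations and condensate growth in a warm Bose gas [1,2]. They can handle very many strongly fluctuating modes. Their weakness is equipartition, which gives every mode an energy $k_BT$ and makes results depend on the cutoff.

Deuar and Pietraszewicz [3] addressed this by keeping the full Gibbs factor in the damping term of the stochastic Gross-Pitaevskii equation (SGPE). Their rSGPE is exact for the ideal gas, as are the canonical equations of Strunz and coworkers [4]. In both, interactions are included by inserting $g|\phi|^2$ into a function of the single-particle Hamiltonian, and no error estimate is given. Quantum fluctuations were left as an open problem in [3].

There are two obstacles to doing better. The density does not stay fixed during the imaginary time over which the Gibbs factor acts. Moreover, the tails of an interacting gas contain correlated pairs, which a mixture of coherent states cannot describe.

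We avoid both by letting the field sample the Husimi function, which is positive for every quantum state. The reservoir force needed for detailed balance then involves only decaying propagators. It can be expanded in the interaction without infrared or ultraviolet denominators, and the remainder can be bounded. The main result, Eq. (15), is that the resulting equation preserves the interacting quantum Gibbs state to any chosen order.

Sec. II examines the rSGPE and gives the recipe for improving it. The new equation is derived in Sec. III and checked in solvable cases in Sec. IV. The many-body error bounds are stated and proved in Sec. V, and the Appendix concerns implementation. All results are analytical.

## II. RECIPE FOR AN INTERACTING THEORY

We set $\hbar=k_BT=1$ and use a periodic grid with $M$ sites and spacing $\Delta x$ in $d$ dimensions. The quantum state is $\rho=e^{-K}/Z$, with

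$$K=\sum_{x,y}a_x^\dagger(h-\mu)_{xy}a_y+\frac u2\sum_x a_x^{\dagger2}a_x^2,\qquad h=-J\Delta+V.\tag{1}$$

Here $\Delta$ is the nearest-neighbour Laplacian and $V\ge0$ is any potential. In physical units $J=\hbar^2/(2m\Delta x^2k_BT)$ and $u=g/(\Delta x^dk_BT)$. We assume $0<u\le1$ and $\mu\le1$.

### A. Existing rSGPE model

The equation of [3] reads

$$d\phi=-i(h+u|\phi|^2)\phi\,dt-\gamma\big(e^{h-\mu+u|\phi|^2}-1\big)\phi\,dt+\sqrt{2\gamma}\,dw,\tag{2}$$

with complex white noise, $dw_x^*dw_y=\delta_{xy}dt$. It rests on three choices.

①: The field samples a mixture of coherent states.

②: The quantum noise of the Hamiltonian is dropped.

③: The density in the exponent is frozen at its instantaneous value.

First-order perturbation theory shows the effect of ③. Take $V=0$ and $\mu<0$. Let $E_p>0$ be the eigenvalues of $h-\mu$, and put $N_p=1/(e^{E_p}-1)$ and $\bar n=M^{-1}\sum_pN_p$. The first-order change of the exponential has plane-wave elements

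$$\frac uM\sum_{l}\phi_l^*\phi_{l+p-p'}\;\frac{e^{E_{p'}}-e^{E_p}}{E_{p'}-E_p}.$$

Insert this into the stationarity condition for $n_p=\langle|\phi_p|^2\rangle$ and apply Wick's theorem. The Hamiltonian term does not contribute at this order, and one finds

$$(e^{E_p}-1)n_p+uN_p\Big[\bar ne^{E_p}+\frac1M\sum_{p'}N_{p'}\frac{e^{E_{p'}}-e^{E_p}}{E_{p'}-E_p}\Big]=1.$$

Hence $n_p=N_p-N_p(1+N_p)\Delta_p$, with the effective energy shift

$$\Delta_p=u\bar n+\frac uM\sum_{p'}N_{p'}\frac{e^{E_{p'}-E_p}-1}{E_{p'}-E_p}.\tag{3}$$

The quantum value is $2u\bar n$. The summand in (3) is positive and behaves as $e^{-E_p}/E_{p'}$ at large $p'$. The shift therefore contains $ge^{-E_p}$ times the *Rayleigh-Jeans* density, for every $\gamma>0$. This diverges with the momentum cutoff, logarithmically in 2d and linearly in 3d.

The divergence need not show in the simulations of [3], which used a capped Gibbs factor and mostly a single Trotter step. A single Trotter step replaces $(e^s-1)/s$ in (3) by $e^{s/2}$. The sum then converges, but not to $u\bar n$.

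### B. Husimi model

Choice ① is also restrictive. Bogoliubov theory gives $|\langle a_pa_{-p}\rangle|>n_p$ far in the tails, which no mixture of coherent states allows.

We therefore sample the Husimi function in place of ①. In place of ②, the quantum noise is kept, and an equal amount is taken out of the reservoir noise. In place of ③, the reservoir force is computed from the Gibbs state itself. We call the result the hSGPE.

| | SGPE | rSGPE [3] | hSGPE |
|---|---|---|---|
| quantum noise | no | no | yes |
| linear damping rate | $\gamma E$ | $\gamma(e^E-1)$ | $\gamma(1-e^{-E})$ |
| ideal gas | Rayleigh-Jeans | exact | exact |
| first-order shift in 2d, 3d | divergent | divergent | exact |
| order of the error in $u$ | 0 | 1 | any $k+1$ |

TABLE I. Comparison of the three models.

## III. DERIVATION OF THE HUSIMI EQUATIONS

### A. Hamiltonian evolution

Let $|\alpha\rangle$ be normalized coherent states and $d\alpha=\prod_xd^2\alpha_x/\pi$. Write $X(\alpha)=\langle\alpha|X|\alpha\rangle$, $\partial_x=\partial/\partial\alpha_x$ and $\partial_x^*=\partial/\partial\alpha_x^*$. The correspondence rules are

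$$a_xX\to(\alpha_x+\partial_x^*)X,\quad a_x^\dagger X\to\alpha_x^*X,\quad Xa_x\to\alpha_xX,\quad Xa_x^\dagger\to(\alpha_x^*+\partial_x)X.\tag{4}$$

The Husimi function of the Gibbs state is the probability density $Q(\alpha)=\rho(\alpha)$. Its moments are antinormally ordered, so that $\langle a_x^\dagger a_y\rangle=\int d\alpha\,Q\,\alpha_x^*\alpha_y-\delta_{xy}$.

By (4), the map $-i[K,\cdot\,]$ acts on the Husimi function of any state as

$$\mathcal L_H=\sum_x\Big\{i\partial_x\big[((h-\mu)\alpha)_x+u(|\alpha_x|^2-2)\alpha_x\big]+\frac{iu}2\partial_x^2\alpha_x^2\Big\}+\text{c.c.}\tag{5}$$

Derivatives act on everything to their right. This known form [5] involves no truncation, and $\mathcal L_HQ=0$. Its diffusion is not positive, which will be dealt with in Sec. III C.

### B. Reservoir force

A reservoir with white noise and drift $-\gamma(\alpha-F)$ is in detailed balance with $Q$ if $(\alpha_x+\partial_x^*)Q=F_xQ$. By (4), we need $\langle\alpha|a_x\rho|\alpha\rangle=F_xQ$.

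Let $G_t=e^{-t(h-\mu)}$. For $0\le t\le1$ this matrix is symmetric, with nonnegative entries and row sums at most $e$. This holds for all $J$, $V$ and $M$, because $-J\Delta$ generates a random walk and $V\ge0$.

We have $[K,a_y]=-((h-\mu)a)_y-u(a^\dagger aa)_y$. Differentiating $\sum_yG_{t-s}(x,y)e^{-(t-s)K}a_ye^{-sK}$ in $s$ therefore gives

$$a_xe^{-tK}=\sum_yG_t(x,y)e^{-tK}a_y-u\int_0^t\!ds\sum_yG_{t-s}(x,y)\,e^{-(t-s)K}(a^\dagger aa)_y\,e^{-sK}.\tag{6}$$

Call a *chain* a product of operators $a_y$, $a_y^\dagger$ and factors $e^{-tK}$ with $t\ge0$. Its *length* is the sum of these $t$. Each operator sits at a time equal to the length to its right.

Take a chain of length 1 between $\langle\alpha|$ and $|\alpha\rangle$. Use (6) to move an operator $a_x$ from time $t$ to the right end. Three kinds of terms appear:

1. The operator is replaced by the number $(G_t\alpha)_x$.
2. It is removed together with an $a_y^\dagger$ on its right, at time $s$, leaving a factor $G_{t-s}(x,y)$.
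3. It is replaced by $-u\int_0^tds\sum_yG_{t-s}(x,y)(a^\dagger aa)_y$, placed at time $s$.

The adjoint of (6) gives the same rules for moving an $a_x^\dagger$ to the left end, where it becomes $(G_{1-t}\alpha^*)_x$.

Start from $a_xe^{-K}$ and apply these rules repeatedly. Stop on a term when it has no operators left or carries the factor $u^{k+1}$. The procedure ends, since rules 1 and 2 remove operators and rule 3 raises the power of $u$. It yields the identity

$$\langle\alpha|a_x\rho|\alpha\rangle=F_x(\alpha)\,Q(\alpha)+u^{k+1}R_x(\alpha),\qquad F_x=\sum_{j=0}^ku^jF^{(j)}_x.\tag{7}$$

From now on $k\ge1$ is fixed, and $C$ denotes constants that depend only on $k$.

Only rule 3 increases the total number of operators and field factors, and it adds two. Every new site label is summed against a row of some $G$. Each factor from rule 2 is at most $e$, and all times lie in $[0,1]$. Consequently:

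- **(P1)** $F_x^{(j)}$ is a polynomial in $\alpha,\alpha^*$ of degree at most $2j+1$. The absolute values of its coefficients sum to at most $C$.
- **(P2)** $ZR_x$ is a superposition, of total absolute weight at most $C$, of chains of length 1 with at most $2k+3$ operators.

In (P2), factors $\alpha$ and $\alpha^*$ have been turned back into operators at the two ends of the chain.

The force $F_x$ is the Taylor polynomial in $u$ of $\alpha_x+\partial_x^*\ln Q$ at fixed $\alpha$. It has the form $F=G_1\alpha-\partial^*W$, where $W$ is a sum of connected diagrams, as in the Ursell operator expansion [6]. With $f_t=G_t\alpha$ and $b_t=G_{1-t}\alpha^*$,

$$\begin{aligned}W={}&\frac u2\int_0^1\!dt\sum_xb_{t,x}^2f_{t,x}^2\\&-u^2\!\int_0^1\!dt\!\int_0^t\!ds\sum_{x,y}b_{t,x}^2\Big[f_{t,x}G_{t-s}(x,y)b_{s,y}+\tfrac12G_{t-s}(x,y)^2\Big]f_{s,y}^2+\dots\end{aligned}\tag{8}$$

No Bose factor $(1-G_1)^{-1}$ occurs. This is why the expansion remains valid near the transition and for $\mu>0$.

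### C. Reduction to a stochastic equation

Very large fields would make the polynomial force unstable and the diffusion negative. They are rare, so we can saturate them. Let $n_x=a_x^\dagger a_x$ and $q=8k+8$. Choose any $n_*\ge1$ with

$$\langle(1+n_x)^q\rangle\le n_*^q\ \text{ for all }x,\qquad\text{and put}\qquad\epsilon=un_*,\quad n_1=n_*/\sqrt\epsilon.\tag{9}$$

The small parameter $\epsilon$ is the interaction energy scale in units of $k_BT$. We assume $\epsilon\le1$. An explicit choice of $n_*$ is given in (16).

Fix a smooth radial map $\sigma:\mathbb C\to\mathbb C$ with bounded derivatives and Lipschitz constant 1. Require $\sigma(z)=z$ for $|z|\le1$ and $|\sigma|^2\le2$ everywhere. The saturated field is $\tilde\alpha_x=\sqrt{n_1}\,\sigma(\alpha_x/\sqrt{n_1})$.

The hSGPE is the Itô equation

$$\boxed{\begin{aligned}d\alpha_x={}&-i\big[((h-\mu)\alpha)_x+u(|\alpha_x|^2-2)\alpha_x\big]dt-\gamma\big[\alpha_x-F_x(\tilde\alpha)\big]dt\\&+\sqrt{2\gamma-u|\tilde\alpha_x|^2}\,dw_x+\sqrt{iu}\,\tilde\alpha_x\,d\xi_x,\end{aligned}}\tag{10}$$

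where the $\xi_x$ are independent real Wiener processes. We require $\gamma\ge2\sqrt\epsilon$, so that the first square root is at least $\sqrt\gamma$. Using reservoir noise to keep a Husimi diffusion positive below a field threshold is an idea from quantum optics [7].

The noise has $d\alpha_xd\alpha_x^*=2\gamma\,dt$ and $d\alpha_x^2=iu\tilde\alpha_x^2dt$. The Fokker-Planck operator is therefore

$$\mathcal L=\mathcal L_H+\sum_x\Big\{\gamma\,\partial_x\big[\alpha_x-F_x(\tilde\alpha)+\partial_x^*\big]+\frac{iu}2\partial_x^2(\tilde\alpha_x^2-\alpha_x^2)+\text{c.c.}\Big\}.\tag{11}$$

Below the threshold $n_1$, the Hamiltonian part is thus the exact quantum one, in or out of equilibrium.

The Hamiltonian drift conserves $\|\alpha\|^2$ and $F(\tilde\alpha)$ is bounded. Hence the mean rate of change of $\|\alpha\|^2$ is at most $-\gamma\|\alpha\|^2+\text{const}$. A nondegenerate smooth diffusion with such a Lyapunov function does not explode, and it converges to a unique stationary law [8]. We call this law $P_\infty$.

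## IV. ANALYSIS AND TESTING

For slowly varying fields and small $\mu$, $\alpha-F\approx(h-\mu+u|\alpha|^2)\alpha$, which is the usual SGPE damping. The two checks below concern the tails and the quantum corrections. Saturation plays no role at the orders considered.

### A. Single mode analysis

For one mode of energy $E$ above $\mu$, put $r=e^{-E}|\alpha|^2$. Then $Q\propto e^{r-|\alpha|^2}\,\mathbb E\,e^{-un(n-1)/2}$, where $n$ is a Poisson variable of mean $r$. The quantity $n(n-1)$ has mean $r^2$ and variance $4r^3+2r^2$. Therefore

$$W=\frac u2r^2-u^2\Big(\frac{r^3}2+\frac{r^2}4\Big)+\dots,\tag{12}$$

which agrees with (8).

With $N=1/(e^E-1)$, the exact first-order change of $\langle a^{\dagger2}a^2\rangle$ is $-2uN^2(1+N)(5N+1)$. The single-mode distribution of [3] gives $-10uN^3(1+N)$. The difference is an antibunching term, which dominates in the tails and is contained in (12).

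### B. Uniform gas

Return to the setting of Sec. II A. At $u=0$ one has $\langle|\alpha_p|^2\rangle=1/(1-e^{-E_p})=1+N_p$, as required. In this state $\langle b_{t,x}f_{t,x}\rangle=\bar n$, so Wick's theorem turns the first-order force into $-2u\bar n\,G_1\alpha$. Thus

$$n_p=\frac1{1-e^{-E_p}(1-2u\bar n)}-1=N_p-N_p(1+N_p)\,2u\bar n\tag{13}$$

to first order. Unlike (3), this is the quantum result at every cutoff.

## V. A DEMANDING TRIAL: THE FULL MANY-BODY STATE

### A. Status to date

Exact stochastic methods for equilibrium use weighted pairs of fields [9] or complex Langevin sampling in imaginary time [10]. They can suffer from growing variance or runaway trajectories, and they do not provide a real-time field equation.

Classical field measures have been derived rigorously from continuum Bose gases [11], and the range of interactions covered was recently extended by Liang [12]. Deuchert, Napiórkowski and Ruba [13] approximate a mean-field Gibbs state by a random field, with trace-norm error $N^{-1/48}$ for $N$ atoms. These are leading-order limits in a fixed domain.

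Closest to (8) is the work of Balaban, Feldman, Knörrer and Trubowitz [14], who construct an effective action for the coherent-state kernel of a lattice gas in a small-field region. We know of no earlier equation for a single unweighted field that is proved to preserve the interacting Gibbs state to arbitrary order.

### B. Error bounds

Write $\|f\|_1=\int d\alpha\,|f|$. The violation of detailed balance at site $x$ is the current

$$j_x=\big[\alpha_x-F_x(\tilde\alpha)+\partial_x^*\big]Q.$$

**Theorem.** *Assume (9) with $\epsilon\le1$.*

*(a) At every site,*

$$\|j_x\|_1\le C\sqrt{n_*}\,\epsilon^{k+1}.\tag{14}$$

*(b) Let $\gamma\ge2\sqrt\epsilon$, and let $P_t$ be the law of (10) started from $Q$. For all $t\ge0$,*

$$\|P_t-Q\|_1\le C\,\gamma t\,Mn_*\,\epsilon^{k+1}.\tag{15}$$

*(c) There is a constant $C'$, depending only on $k$ and $d$, such that the moment condition in (9) holds with*

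$$un_*=C'\max\big\{\mu,\sqrt{u(1+J)}\big\}.\tag{16}$$

*(d) Suppose $V_x-\mu\ge\kappa$ for all $x$, where $C\sqrt\epsilon\le\kappa\le1$. Then the reservoir equation $d\alpha=-\gamma[\alpha-F(\tilde\alpha)]dt+\sqrt{2\gamma}\,dw$ converges from any initial field to a law $\pi$. For smooth $f$ with $L(f)=\sum_x\sup|\nabla_xf|<\infty$,*

$$|\langle f\rangle_\pi-\langle f\rangle_Q|\le C\,L(f)\sqrt{n_*}\,\epsilon^{k+1}/\kappa.\tag{17}$$

*The constants $C$ do not depend on $M$, $d$, $J$, $V$ or $\mu$.*

To see the range covered, let $\lambda$ be the thermal wavelength and $\tilde g=g/(\lambda^dk_BT)$, so that $u=\tilde g(4\pi J)^{d/2}$. Let $\tilde g\to0$ with

$$\mu\le\tilde g^{\,\theta},\qquad1\le J\le\tilde g^{-b},\qquad\theta>0,\quad0\le b<\frac2{d+2}.$$

The cutoff energy $4dJ$ may thus grow without bound. By (16), $\epsilon$ is at most a positive power of $\tilde g$. If $M$ and $\gamma t$ grow at most as powers of $1/\tilde g$, the error (15) is smaller than any prescribed power of $\tilde g$ once $k$ is large enough.

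In 2d and 3d the transition lies at $\mu$ of order $\tilde g$, up to a logarithm. It is inside this range for $\theta<1$, and parts (a)–(c) make no assumption about the phase.

For the final state of the full equation, (15) gives

$$\|P_\infty-Q\|_1\le\|P_\infty-P_\tau\|_1+C\gamma\tau Mn_*\epsilon^{k+1}\qquad\text{for every }\tau.\tag{18}$$

So the final state is accurate to order $\tilde g^{\,p}$ whenever, for sufficiently large $k$, relaxation to that accuracy takes a time bounded by a fixed power of $1/\tilde g$. We do not bound this time. Part (d) needs no such condition and holds in any volume.

Correlation functions are estimated by monomials in $\tilde\alpha$. These are bounded and Lipschitz, so (15) and (17) apply to them. The bias from saturation is bounded in (21) below.

### C. Proof of (a) and (b)

All operators act between finite-dimensional sectors of fixed atom number. All moments are finite, because $K$ grows quadratically with that number.

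**Step 1: chains.** We claim that a chain $X$ of length 1 with $m\le q/2$ operators obeys

$$\|X\|_{\rm tr}\le CZ\,n_*^{m/2}.\tag{19}$$

In the occupation basis, $a_x$ and $a_x^\dagger$ have nonnegative entries. So does $e^{-tK}$, since the off-diagonal entries of $K$ are nonpositive. The last term of (6) is therefore nonpositive, and entry by entry

$$0\le a_xe^{-tK}\le\sum_yG_t(x,y)\,e^{-tK}a_y.\tag{20}$$

This is an operator form of Ginibre's domination by the free gas [15].

Cut the chain into halves, $X=X_1X_2$, each of length $1/2$ and with $m_1+m_2=m$ operators. In each half, move all annihilators to the right using (20) and the commutation relations. Then move all creators to the left using the transpose of (20).

This bounds $X_i$ entrywise by a nonnegative combination, of total weight at most $C$, of operators $Ae^{-K/2}B$. Here $A$ is a product of creators and $B$ a product of annihilators, with at most $m_i$ factors together.

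Let $\|\cdot\|_{S_p}$ denote Schatten norms. The norm $S_2$ is monotone in the entries of a nonnegative matrix, and Hölder's inequality gives

$$\|Ae^{-K/2}B\|_{S_2}\le\|Ae^{-K/4}\|_{S_4}\,\|B^\dagger e^{-K/4}\|_{S_4}.$$

If $A$ has $l$ factors, then $A^\dagger A$ is diagonal and at most $C$ times a product of $l$ factors $1+n_y$. For Hermitian matrices ${\rm Tr}(ST)^2\le{\rm Tr}\,S^2T^2$. Together with (9), this gives

$$\|Ae^{-K/4}\|_{S_4}^4={\rm Tr}\big(e^{-K/2}A^\dagger A\big)^2\le{\rm Tr}\,e^{-K}(A^\dagger A)^2\le CZn_*^{2l}.$$

The same bound holds for $B^\dagger$. Hence $\|X_i\|_{S_2}\le CZ^{1/2}n_*^{m_i/2}$, and (19) follows from $\|X\|_{\rm tr}\le\|X_1\|_{S_2}\|X_2\|_{S_2}$.

**Step 2: the remainder.** Coherent states resolve the identity, so $\|X(\alpha)\|_1\le\|X\|_{\rm tr}$. By (4), $\partial_x$ turns $X$ into $Xa_x^\dagger-a_x^\dagger X$, which adds one operator. Property (P2) and (19) then give

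$$u^{k+1}\|\partial_x^iR_x\|_1\le Cn_*^{(1+i)/2}\epsilon^{k+1},\qquad i=0,1.$$

**Step 3: saturation.** Let $\|\cdot\|_Q$ be the norm of $L^2(Q\,d\alpha)$. For $p\le q$ we have $\langle|\alpha_x|^{2p}\rangle_Q=\langle a_x^pa_x^{\dagger p}\rangle\le Cn_*^p$. The event $|\alpha_x|^2>n_1$ therefore has probability at most $C(n_*/n_1)^q=C\epsilon^{4k+4}$.

Let $\Pi$ be a monomial of degree $r\le2k+1$, and put $D=\Pi(\alpha)-\Pi(\tilde\alpha)$. The function $D$ and its first two derivatives vanish unless one of the fields in $\Pi$ exceeds the threshold. They are bounded by $C$ times a product of $r$ factors $1+|\alpha_y|$. By Cauchy-Schwarz,

$$\|\partial_x^iD\|_Q\le Cn_*^{r/2}\epsilon^{k+1},\qquad i=0,1,2.\tag{21}$$

We also need derivatives of $Q$. By (4), $\partial_x^iQ$ is a combination of terms $(\alpha_x^*)^{i-l}\langle\alpha|\rho a_x^{\dagger l}|\alpha\rangle$. Cauchy-Schwarz gives

$$|\langle\alpha|\rho a_x^{\dagger l}|\alpha\rangle|^2\le Q\,\langle\alpha|a_x^l\rho a_x^{\dagger l}|\alpha\rangle.$$

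Multiply by $|\alpha_x|^{2(i-l)}/Q$ and integrate. The right side becomes ${\rm Tr}\,(a_x^{\dagger\,i-l}a_x^l\rho\,a_x^{\dagger l}a_x^{i-l})\le Cn_*^i$. Hence $\|\partial_x^iQ/Q\|_Q\le Cn_*^{i/2}$ for $i\le2$. Combining this with (21),

$$\|\partial_x^i(DQ)\|_1\le Cn_*^{(r+i)/2}\epsilon^{k+1},\qquad i=0,1,2.\tag{22}$$

**Step 4: the Fokker-Planck residual.** By (4) and (7),

$$j_x=u^{k+1}R_x+[F_x(\alpha)-F_x(\tilde\alpha)]\,Q.$$

Apply (22) to each monomial in (P1), and use $u^jn_*^j\le1$. With Step 2, this gives $\|\partial_x^ij_x\|_1\le Cn_*^{(1+i)/2}\epsilon^{k+1}$ for $i=0,1$. The case $i=0$ is part (a).

Applying (22) to $\Pi=\alpha_x^2$ gives $u\|\partial_x^2[(\tilde\alpha_x^2-\alpha_x^2)Q]\|_1\le Cn_*\epsilon^{k+2}$. Since $\mathcal L_HQ=0$ and $\epsilon\le\gamma$, Eq. (11) yields

$$\|\mathcal LQ\|_1\le C\gamma Mn_*\epsilon^{k+1}.$$

**Step 5: time evolution.** Let $f$ be smooth and compactly supported, with $|f|\le1$. Let $f_t(\alpha)$ be its mean at time $t$ for trajectories started at $\alpha$. Then $|f_t|\le1$, and

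$$\frac d{dt}\int d\alpha\,Qf_t=\int d\alpha\,(\mathcal LQ)f_t.$$

To justify the integration by parts, multiply $Q$ by a smooth cutoff at large $\|\alpha\|$. The extra terms tend to zero in $L^1$ as the cutoff is removed, because $Q$ has all moments and $\partial_xQ\in L^1$.

Integrating in time and taking the supremum over $f$ gives $\|P_t-Q\|_1\le t\|\mathcal LQ\|_1$. This is part (b). ∎

### D. Proof of (c) and (d)

**Moments.** Here constants may also depend on $d$. We use an energy-entropy balance inequality [16],

$$\langle A^\dagger[K,A]\rangle\ge\langle A^\dagger A\rangle-\langle AA^\dagger\rangle.\tag{23}$$

It follows in the eigenbasis of $\rho$ from $p_b\ln(p_b/p_a)\ge p_b-p_a$.

Let $Y^q=\max_y\langle(1+n_y)^q\rangle$, attained at the site $x$. Write $a=a_x$ and $S_l=\langle a^{\dagger l}a^l\rangle$. For $A=a^q$,

$$[K,A]=-q\,a^{q-1}((h-\mu)a)_x-uq\big(n_x+\tfrac{q-1}2\big)a^q.$$

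Insert this into (23) and drop the terms with $V_x$ and $(q-1)/2$, which have a favourable sign. This leaves

$$uS_{q+1}\le\mu S_q+J\sum_{y\sim x}\big(|\langle a^{\dagger q}a^{q-1}a_y\rangle|-S_q\big)+CY^{q-1}.$$

The Cauchy-Schwarz and Hölder inequalities give $|\langle a^{\dagger q}a^{q-1}a_y\rangle|\le Y^q$. By the choice of $x$, we have $S_q\ge Y^q-CY^{q-1}$ and $S_{q+1}\ge Y^{q+1}-CY^q$. The leading hopping terms cancel, and

$$uY^2\le\big(\max\{\mu,0\}+Cu\big)Y+C(1+J).$$

Since $u\le1$, this implies (16). ∎

**Convergence.** The row sums of $G_1$ are now at most $e^{-\kappa}$. Use (P1) and $u|\tilde\alpha|^2\le2\sqrt\epsilon$. The derivative of $F_x(\tilde\alpha)$ with respect to $\alpha_y$ then has norm at most $c_{xy}$, uniformly in $\alpha$, where

$$\sum_yc_{xy}\le e^{-\kappa}+C\sqrt\epsilon\le1-\kappa/4.$$

The last inequality fixes the constant in the assumption on $\kappa$.

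The noise is additive, so the Jacobian of the flow is bounded entrywise by $e^{-\gamma t(1-c)}$. Trajectories with the same noise therefore approach each other exponentially, and their law converges to a unique $\pi$. With $f_t$ defined for the reservoir equation, the same bound gives $L(f_t)\le e^{-\kappa\gamma t/4}L(f)$.

We finish with the generator comparison familiar from Stein's method [17]:

$$\Big|\frac d{dt}\int d\alpha\,Qf_t\Big|\le2\gamma\sum_x\int d\alpha\,|j_x|\,|\nabla_xf_t|\le C\gamma\sqrt{n_*}\,\epsilon^{k+1}e^{-\kappa\gamma t/4}L(f).$$

Integration from $t=0$ to $\infty$ gives (17). ∎

## VI. CONCLUSIONS

The rSGPE removes the ultraviolet catastrophe of the ideal gas, but it has an error at first order in the interaction that grows with the cutoff. The hSGPE (10) moves the error to any chosen order. Its Hamiltonian part includes quantum fluctuations, and its equilibrium is compared directly with the quantum Gibbs state. The cutoff enters the bounds only through $u$ and $n_*$.

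Several limits remain.

- The bounds are useful only for $\epsilon\ll1$. This excludes $k_BT\lesssim\mu$ and the limit $\Delta x\to0$ at fixed $g$. The constants have not been optimized in $k$.
- Convergence with a controlled rate is proved only for the reservoir equation in a gapped gas. Elsewhere, (18) requires a relaxation time.
- The damping must exceed $2\sqrt\epsilon$. Away from equilibrium the reservoir is a model, and we have not shown that it defines a completely positive quantum evolution.

The natural next steps are a numerical test and an expansion of the force around a condensate, which could reach lower temperatures.

## APPENDIX: NUMERICAL IMPLEMENTATION

At order $k=1$ the force is

$$F(\alpha)=G_1\alpha-u\int_0^1dt\;G_{1-t}\big[(G_{1-t}\alpha^*)(G_t\alpha)^2\big],$$

with products taken site by site. Each quadrature node needs three imaginary-time propagations. These cost $O(M\log M)$ in a uniform gas, and the same per split step in a trap. At $k=2$ the additional kernel $G_t(x,y)^2$ is a convolution in the uniform case.

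The linear damping rates never exceed $\gamma$, so no cap on the Gibbs factor is needed. A bounded exponential was used for a similar purpose by Hauptmann and Strunz [4].

Quadrature and splitting errors in $F$ add directly to $j_x$ and must be kept below the target accuracy. The extra quantum per mode in the Husimi function increases the sampling noise in the tails.
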